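\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hl}{{\mathbb H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Entire solutions of autonomous difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
y(z+1)=f(y(z)),
\]
where $f$ is a non-constant entire function. Non-constant entire solutions are known to exist when $f$ is a polynomial. They are obtained from weakly repelling fixed points, which a transcendental function need not have.

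We show that there is a non-constant entire solution whenever $f$ has finite lower order. This is best possible: under any weaker restriction on growth, there is an $f$ for which the equation has no non-constant meromorphic solution. The existence proof uses a finiteness theorem for the singularities of entire vector fields.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a non-constant entire function, with iterates $f^n$, $n\ge0$, and maximum modulus $M(r,f)=\max_{|z|=r}|f(z)|$. The {\it lower order} of $f$ is
\[
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log r}.
\]
A fixed point $a$ of $f$ is {\it weakly repelling} if $|f'(a)|>1$ or $f'(a)=1$. We refer to \cite{B93} and \cite{M} for background on iteration.

A basic problem is to interpolate the iterates of $f$ by solving the difference equation
\begin{equation}\label{eq}
y(z+1)=f(y(z)).
\end{equation}
A solution satisfies $y(z+n)=f^n(y(z))$, and its local inverses solve Abel's equation $\alpha(f(w))=\alpha(w)+1$.

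There are two classical sources of non-constant entire solutions; see \cite[\S8 and \S10]{M}. A fixed point with multiplier $\lambda$, $|\lambda|>1$, has an entire Poincar\'e function $P$ with $P(\lambda z)=f(P(z))$, and then $y(z)=P(e^{z\log\lambda})$ solves \eqref{eq}. At a fixed point with multiplier $1$, the inverse of a repelling Fatou coordinate extends to an entire solution. By a theorem of Fatou, every rational function of degree at least two has a weakly repelling fixed point. This lies behind the theorem of Shimomura \cite{Sh} that \eqref{eq} has a non-constant entire solution for every non-linear polynomial $f$, and the theorem of Yanagihara \cite{Y} that it has a non-constant meromorphic solution for every rational $f$ of degree at least two. These solutions are studied further in \cite{Az,BL,HKLM}.

For transcendental $f$, Walker \cite{W88,W90} obtained entire solutions for a class of functions that includes $e^z-1$. The classical constructions also apply if $f$ has order less than $1/2$, or has a bounded set of singular values, since there are then weakly repelling fixed points; see \cite{Wh} and \cite{LZ}. In general there are none: $z+e^z$ has no fixed points, and all the fixed points of $z+1-e^z$ are superattracting. This leaves the question of whether Shimomura's theorem holds for all transcendental entire functions. As far as we know, the question has remained open, even for functions of finite order.

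Here we show that the answer is decided by the growth of $f$. Our first result makes no assumption about fixed points or singular values.

\begin{theorem}\label{exist}
Let $f$ be a non-constant entire function of finite lower order. Then \eqref{eq} has a non-constant entire solution.
\end{theorem}

Our second result shows that the conclusion can fail as soon as faster growth is allowed.

\begin{theorem}\label{nonexist}
Let $\Phi:[1,\infty)\to[1,\infty)$ be continuous, with
\begin{equation}\label{Phi}
\frac{\log\Phi(r)}{\log r}\to\infty\;\;\text{as }r\to\infty.
\end{equation}
There is an entire function $f(z)=z+e^{h(z)}$ such that $\log M(r,f)\le\Phi(r)$ for large $r$, and \eqref{eq} has no non-constant solution meromorphic in $\C$.
\end{theorem}

Together, these theorems give the exact threshold.

\begin{corollary}
Let $\Phi:[1,\infty)\to[1,\infty)$ be continuous. The following are equivalent:
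\begin{itemize}
\item[(a)] equation \eqref{eq} has a non-constant entire solution for every non-constant entire $f$ such that $\log M(r,f)\le\Phi(r)$ for large $r$;
\item[(b)] $\liminf_{r\to\infty}\log\Phi(r)/\log r<\infty$.
\end{itemize}
\end{corollary}

{\it Remarks}\;\;1.\; The proof of Theorem~\ref{nonexist} shows that non-existence is typical. It holds for a residual set of $h$ in a Banach space determined by $\Phi$.

2.\; Every transcendental entire function has repelling points of period two \cite[Theorem~5]{B93}, so the equation $y(z+1)=f^2(y(z))$ always has a non-constant entire solution.

3.\; Bergweiler \cite{B15} constructed a function of the form $z+e^{h(z)}$ with no invariant Baker domain. That result concerns forward orbits, whereas the obstruction in Theorem~\ref{nonexist} lies in the backward orbits. We do not use his construction.\\

To prove Theorem~\ref{exist} we put $E(z)=z-f(z)$ and compare a branch of $f^{-1}$ with the flow of $\dot z=E(z)$. A comparison of this kind, based on Koebe's theorem, was used by Buff and R\"uckert \cite{BR} to obtain Baker domains of Newton maps from logarithmic singularities. They work in a half-plane of the time coordinate $\int dz/E(z)$. Here we have only a channel, whose two sides may recede at very different rates.

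In Section~\ref{sing} we show that the metric $|dz|/|E(z)|$ has only finitely many singularities. This is a version, for many-valued primitives, of results of Bergweiler and Eremenko \cite{BE}, Hinchliffe \cite{H} and Langley \cite{L}, and the proof adapts their method. In Section~\ref{channel} we construct the channel, and in Section~\ref{map} we use it to solve \eqref{eq}. In Section~\ref{generic}, which is independent of the others, we prove Theorem~\ref{nonexist}.

\section{Singularities of entire vector fields}\label{sing}
In this section and the next, $E$ is a transcendental entire function such that
\begin{equation}\label{hyp}
\text{each zero $a$ of $E$ is simple, and $m_a=1/E'(a)$ satisfies }\re m_a\ge\tfrac12.
\end{equation}
We write $D(w,r)=\{z:|z-w|<r\}$, $\D=D(0,1)$ and $\Hl=\{\zeta:\re\zeta<0\}$. All curves are piecewise smooth, and $C$ denotes a positive constant that may change from line to line.

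Let
\[
X=\{z:E(z)\ne0\}\quad\text{and}\quad\omega=\frac{dz}{E(z)}.
\]
We use the usual flat geometry of $\omega$; see \cite{St}. The {\it length} of a path in $X$ is $\int|\omega|$, and $d$ is the resulting distance. Let $\Sigma$ be the set of points added to $X$ in its completion; we call them {\it ideal points}. The zeros of $E$ are at infinite distance, so a sequence that converges to an ideal point tends to $\infty$ in $\C$.

A {\it flow map} is a non-constant analytic solution of
\[
\psi'=E(\psi)
\]
in a plane domain. It takes values in $X$ and satisfies $\psi^*\omega=d\tau$. A {\it geodesic} with direction $c$, $|c|=1$, is a maximal non-constant solution of $g'(x)=cE(g(x))$, where $x$ is real. It is {\it horizontal} if $c=1$ and {\it vertical} if $c=\pm i$. A geodesic that ends in finite time converges to an ideal point.

We use \eqref{hyp} through the residue theorem: if a positively oriented Jordan curve $J\subset X$ surrounds $N$ zeros of $E$, then
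\begin{equation}\label{flux}
\im\int_J\omega\ge\pi N,\quad\text{and}\quad\int_J\omega=0\;\text{ if }N=0.
\end{equation}

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] The integral of $\omega$ over a closed path of length less than $\pi$ is zero. Hence a flow map is univalent in any disc of diameter less than $\pi$.
\item[(b)] The flow map with $\psi(0)=z$ has radius of convergence $d(z,\Sigma)$. If this is finite, then $\psi$ extends continuously to the closed disc, with values in the completion, and some boundary value is an ideal point.
\end{itemize}
\end{lemma}
\begin{proof}
In part~(a) we may take the path to be polygonal. It then decomposes into Jordan curves and doubly traversed segments, and \eqref{flux} applies. If $\psi(\tau_1)=\psi(\tau_2)$, then $\psi([\tau_1,\tau_2])$ is a closed path with integral $\tau_2-\tau_1$ and length $|\tau_2-\tau_1|$. This gives the second statement.

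For part~(b), let $\varrho$ be the radius of convergence. A path from $z$ of length less than $\varrho$ is the image under $\psi$ of a path from $0$ of the same Euclidean length. So closed balls about $z$ of radius less than $\varrho$ are compact, and $d(z,\Sigma)\ge\varrho$. If $\varrho<\infty$, then $\psi$ extends to the closed disc because it is $1$-Lipschitz. If all the boundary values were in $X$, then $\psi$ would continue to a larger disc. Hence one of them is ideal, and $d(z,\Sigma)\le\varrho$.
\end{proof}

We also need a standard consequence of Tsuji's estimate for harmonic measure \cite[Theorem~III.68]{T} and the Cauchy--Schwarz inequality. Here $B(r,u)=\sup_{|z|<r}u(z)$.

\begin{lemma}\label{Tsuji}
Let $q\ge2$ and $0<r\le R/4$. Let $u_1,\ldots,u_q$ be continuous non-negative subharmonic functions in $D(0,R)$ such that the sets $\{u_j>0\}$ are disjoint and all meet $D(0,r)$. Then, for some $j$,
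\[
B(R,u_j)\ge c_q(R/r)^{q/2}B(r,u_j),
\]
where $c_q>0$ depends only on $q$.
\end{lemma}

The following theorem is the only place where the growth of $E$ is used.

\begin{theorem}\label{finite}
Suppose that $E$ has finite lower order. Then $\Sigma$ is finite. Moreover, there exists $\delta\in(0,1)$ such that, for each $s\in\Sigma$, the set $U_s=\{z\in X:d(z,s)<\delta\}$ is the image of a univalent map $\chi_s:\Hl\to X$ with
\begin{equation}\label{chi}
E(\chi_s(\zeta))=\frac{\chi_s'(\zeta)}{\delta e^\zeta}\quad\text{and}\quad d(\chi_s(\zeta),s)=\delta|e^\zeta|.
\end{equation}
\end{theorem}
\begin{proof}
Choose a positive integer $\mu$ such that
\begin{equation}\label{mu}
\log M(2R,E)\le R^\mu
\end{equation}
for an unbounded set of $R$, and put $q=4\mu+6$.

Suppose that $\Sigma$ is infinite. The ideal points that occur as boundary values in Lemma~\ref{basic}(b) are dense in $\Sigma$, so we can choose $2q$ of them, say $s_1,\ldots,s_{2q}$. By passing to small internally tangent discs, we obtain discs $\Delta_j$, points $\tau_j\in\partial\Delta_j$ and flow maps $\psi_j$ such that:
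\begin{itemize}
\item $\psi_j$ is analytic and injective on $\overline\Delta_j\setminus\{\tau_j\}$;
\item $\psi_j(\tau)\to s_j$ as $\tau\to\tau_j$;
\item the sets $\psi_j(\Delta_j)$ are at positive $d$-distance from each other.
\end{itemize}
Define $u_j$ in $\psi_j(\Delta_j)$ by transplanting the Poisson kernel of $\Delta_j$ with pole $\tau_j$, and put $u_j=0$ elsewhere. Since $\psi_j(\tau)\to\infty$ as $\tau\to\tau_j$, the function $u_j$ is continuous and subharmonic in $\C$. Also $u_j(\psi_j(\tau))\le C/|\tau-\tau_j|$.

Let $R$ be large and satisfy \eqref{mu}, and put $r=\sqrt R$ and $K=r^{q/2}$. By Lemma~\ref{Tsuji}, with a fixed inner radius, any $q$ of the functions $u_j$ include one with $B(r,u_j)\ge K/C$. So this inequality holds for at least $q$ indices, say for $j=1,\ldots,q$. For these $j$ there is a path in $\psi_j(\Delta_j)$, from $\{|z|=r\}$ to $\infty$, of length at most $C/K$. Up to its first point of modulus $2r$, this path has Euclidean length at least $r$. It therefore contains a point $z_j$ with
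\[
|z_j|\le2r\quad\text{and}\quad|E(z_j)|\ge rK/C\ge3K.
\]

Let $p$ be the Taylor polynomial of $E$ of degree $n=\lceil2R^\mu\rceil$. By \eqref{mu} and Cauchy's estimates, $|E-p|\le1$ in $\overline{D(0,R)}$. Let $V_j$ be the component of $\{z\in D(0,R):|p(z)|>K\}$ that contains $z_j$.

We claim that $V_1,\ldots,V_q$ are distinct. The curve $\{|p|=K\}$ meets each line at most $2n$ times, so $\partial V_j$ has Euclidean length at most $2\pi(n+1)R$, by Crofton's formula. Suppose that $V_j=V_k$, where $j\ne k$. Follow the segment $[z_j,z_k]$, making detours along $\partial V_j$ wherever it leaves $V_j$. This gives a path from $z_j$ to $z_k$ in $\overline V_j$ of Euclidean length at most $CnR$, on which $|E|\ge K-1$. Hence
\[
d(z_j,z_k)\le Cr^{2\mu+2}/K=C/r,
\]
which is impossible for large $r$. This proves the claim.

Now apply Lemma~\ref{Tsuji}, with radii $3r$ and $R$, to the functions that equal $\log(|p|/K)$ in $V_j$ and $0$ elsewhere in $D(0,R)$. We obtain
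\[
r^{2\mu}+1\ge c_q(r/3)^{2\mu+3}\log2,
\]
which is false for large $r$. So $\Sigma$ is finite.

Take $\delta\in(0,1)$ less than half the distance between any two ideal points. For $z\in U_s$, let $\tau_s(z)$ be the integral of $\omega$ over a path from $s$ to $z$ of length less than $\delta$. By Lemma~\ref{basic}(b), there is such a path which is a geodesic segment of length $d(z,s)$. By Lemma~\ref{basic}(a), the choice of path does not matter. Hence
\[
d\tau_s=\omega\quad\text{and}\quad|\tau_s(z)|=d(z,s)=d(z,\Sigma).
\]
It follows that every path in $D(0,\delta)\setminus\{0\}$ can be lifted by $\tau_s$ to $U_s$, from any preimage of its initial point. Also $U_s$ is connected, since any two of its points can be moved along geodesics until they are close to $s$, and then joined by a short path. Thus $\tau_s:U_s\to D(0,\delta)\setminus\{0\}$ is a covering map.

If its degree were finite, then $U_s$ would be the univalent image of a punctured disc under a map with a pole at the puncture. Then $\tau_s$ would be bounded and analytic in a neighbourhood of $\infty$, and $E=1/\tau_s'$ would be a polynomial. So the covering is universal, and there is a conformal map $\chi_s:\Hl\to U_s$ with $\tau_s(\chi_s(\zeta))=\delta e^\zeta$. This gives \eqref{chi}.
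\end{proof}

Finally we describe the geometry near the zeros of $E$.

\begin{lemma}\label{cyl}
For each zero $a$ of $E$ there is an unbounded univalent map $\phi_a:\D\to\C$, with $\phi_a(0)=a$, such that $\tau\mapsto\phi_a(we^{\tau/m_a})$ is a flow map whenever $0<|w|<1$. The sets
\[
W_a=\phi_a(\D)\quad\text{and}\quad Y=\C\setminus\textstyle\bigcup_aW_a
\]
have the following properties.
\begin{itemize}
\item[(a)] Let $g$ be a geodesic with direction $c$ and $g(0)=\phi_a(w)$. Then $g(x)$ is defined and lies in $W_a$ if and only if $|we^{cx/m_a}|<1$.
\item[(b)] If $J\subset Y$ is a Jordan curve, then $\int_J\omega=0$.
\end{itemize}
\end{lemma}
\begin{proof}
There is a local coordinate $w$ at $a$ in which $\omega=m_a\,dw/w$. Its inverse $\phi_a$ satisfies
\begin{equation}\label{lin}
w\phi_a'(w)=m_aE(\phi_a(w))
\end{equation}
in its disc of convergence. If $\phi_a(w_1)=\phi_a(w_2)$, then $\phi_a(xw_1)=\phi_a(xw_2)$ for $0<x\le1$, by uniqueness for \eqref{lin}, so $w_1=w_2$. Thus $\phi_a$ is univalent. It is not entire, since otherwise $\phi_a$ and $E$ would be linear. We may therefore rescale $w$ so that the disc of convergence is $\D$. If $\phi_a$ were bounded, then \eqref{lin} would continue it across every point of $\partial\D$. So it is unbounded.

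In part~(a) we have $g(x)=\phi_a(we^{cx/m_a})$ whenever $|we^{cx/m_a}|<1$. Conversely, if $g(x_1)=\phi_a(w')$, then there is a second such formula, based at $x_1$. Both are valid on a common half-line, so $w'=we^{cx_1/m_a}$.

Part~(b) holds because each $W_a$ is connected and unbounded, so $J$ surrounds no zero of $E$.
\end{proof}

\section{Proof of Theorem~\ref{exist}: a widening channel}\label{channel}
Throughout this section $E$ satisfies \eqref{hyp} and has finite lower order, and $\delta$ is the constant in Theorem~\ref{finite}. We make repeated use of the classical estimate
\begin{equation}\label{Koebe}
|g''(\tau)/g'(\tau)|\le4/r,\quad\text{for $g$ univalent in }D(\tau,r).
\end{equation}

Our first lemma gives a flow map in a slit half-plane, in which the slits move steadily away from the real axis.

\begin{lemma}\label{slit}
There are sets $P^+$ and $P^-$, and a flow map $\psi$, with the following properties.
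\begin{itemize}
\item[(a)] Each of $P^\pm$ is either empty or a sequence $p_k=t_k\pm ib_k$, $k\ge1$, depending on the sign, with
\[
0<t_1<t_2<\cdots,\quad t_k\to\infty,\quad b_1\ge\delta\quad\text{and}\quad b_{k+1}\ge b_k+\pi.
\]
\item[(b)] The map $\psi$ is defined in the simply connected domain
\[
G=\{\tau:\re\tau>0\}\setminus\{p\pm iv:p\in P^\pm,\ v\ge0\},
\]
and $\psi(t)\in Y$ for $t>0$.
\item[(c)] If $L$ is a branch of $\log\psi'$ in $G$ and $q_k=p_k\mp i\delta/e$, then
\[
|L(q_k)|\le C\log(2+b_k),\quad\text{for }k\ge1.
\]
\end{itemize}
\end{lemma}
\begin{proof}
A horizontal geodesic that ends in finite forward time does so along one of the curves $\chi_s(\{\im\zeta=\beta\})$, where $s\in\Sigma$ and $\beta\in\pi+2\pi\Z$. There are only countably many of these, so some horizontal geodesic $\gamma$ is defined on $[0,\infty)$. Since $\re(1/m_a)>0$, Lemma~\ref{cyl}(a) shows that if $\gamma$ meets $W_a$, then it tends to $a$ in backward time and leaves $W_a$ for good in forward time. So, after a shift of the parameter, $\gamma([0,\infty))\subset Y$. From now on we consider $\gamma$ only on $[0,\infty)$. It is injective, by Lemma~\ref{cyl}(b).

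The curve $\gamma$ meets a vertical segment of length less than $\pi$ at most once. Otherwise two consecutive crossings would give a Jordan curve on which the integral of $\omega$ is non-zero, with imaginary part of modulus less than $\pi$, contrary to \eqref{flux}. Hence $\gamma$ has no accumulation point in $X$. Since $Y$ is closed and $Y\subset X$, we deduce that $\gamma(t)\to\infty$.

Suppose that the geodesic from $\gamma(t)$, $t>0$, with direction $i$ ends after a finite time $b$. We then call its restriction to $[0,b)$ an {\it upper spoke}, with {\it foot} $t$ and {\it height} $b$. {\it Lower spokes} are defined in the same way with direction $-i$. We give the arguments for upper spokes; those for lower spokes are symmetric.

A spoke is a simple curve that converges to an ideal point. It lies in $Y$, for if it met $W_a$, then Lemma~\ref{cyl}(a) would give either $\gamma(t)\in W_a$ or $b=\infty$. By Lemma~\ref{cyl}(b), it meets $\gamma$ only at its initial point. It follows that distinct upper spokes are disjoint.

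Take two upper spokes, with feet $t<t'$ and heights $b,b'$, that converge to the same $s\in\Sigma$. They end along curves $\chi_s(\{\im\zeta=\beta\})$ and $\chi_s(\{\im\zeta=\beta'\})$, where $\beta'-\beta\in2\pi\Z$. For large $x$, let
\[
\alpha_x=\chi_s([-x+i\beta',-x+i\beta]).
\]
We form a Jordan curve $J_x$ by following $\gamma$ from $t$ to $t'$, then the second spoke as far as $\alpha_x$, then $\alpha_x$, and then the first spoke backwards. The integral of $\omega$ over $\alpha_x$ is zero, so
\[
\int_{J_x}\omega=(t'-t)+i(b'-b)\ne0.
\]
By \eqref{flux}, the number $N$ of zeros surrounded by $J_x$ satisfies
\begin{equation}\label{sep}
|b'-b|\ge\pi N\ge\pi.
\end{equation}

In particular, only finitely many spokes have height less than $\delta$. Suppose that $t>1$ and $\gamma(t)=\chi_s(\zeta)$, where $\delta e^\zeta=u+iv$. Then $v\ne0$, since $\gamma$ is defined on $[t-1,t+1]$, and there is a spoke with foot $t-u$ and height $|v|<\delta$. So, after another shift of the parameter, $\gamma$ meets none of the sets $U_s$, and all heights are at least $\delta$.

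Now $\gamma((t',\infty))$ is unbounded and does not meet $J_x$, so it lies outside $J_x$. Since $J_x$ turns left at $\gamma(t')$, it is positively oriented, and \eqref{flux} gives $b'\ge b+\pi$. Also, an upper spoke with foot in $(t,t')$ starts by entering the interior of $J_x$, and can leave only through $\alpha_x$. This holds for all large $x$, so that spoke also converges to $s$.

Hence there is at most one $s$ for which the feet of the upper spokes converging to $s$ form an unbounded set. Since $\Sigma$ is finite, we can shift the parameter once more so that either there are no upper spokes, or they all converge to the same $s$ and their feet form an unbounded set. We do the same for lower spokes. Let $P^\pm$ consist of the points $t\pm ib$, where $t$ and $b$ are the foot and height of an upper or lower spoke, respectively. Then part~(a) holds. For $t+iv\in G$, let $\psi(t+iv)$ be the point at time $v$ on the geodesic from $\gamma(t)$ with direction $i$. This is the analytic continuation along vertical segments of the flow map that extends $\gamma$, so part~(b) holds.

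It remains to prove part~(c), which we do for $P^+$. Write $\chi=\chi_s$, and let $\Lambda$ be a branch of $\log\chi'$ in $\Hl$. There are numbers $\beta_k$ such that
\[
\psi(p_k-i\delta e^{-x})=\chi(-x+i\beta_k),\quad\text{for }x>0.
\]
By \eqref{chi}, the number
\[
\Theta_k=\im L(p_k-i\delta e^{-x})-\im\Lambda(-x+i\beta_k)
\]
is independent of $x$. Consider the curve $J_x$ formed from the first and $k$th spokes. It has four right-angled corners, and along its smooth pieces the tangent turns through a total angle $\Theta_k-\Theta_1$. By the theorem of turning tangents,
\[
|\Theta_k-\Theta_1|\le4\pi.
\]
The argument principle, applied to $E$ on $J_x$ and combined with \eqref{chi}, gives
\[
2\pi N=\Theta_k-\Theta_1+\beta_k-\beta_1.
\]
So $|\beta_k-\beta_1|\le2b_k+4\pi$, by \eqref{sep}. Taking $x=1$, and using \eqref{chi} for the real part, we obtain
\[
L(q_k)=\Lambda(-1+i\beta_k)+O(1).
\]
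Finally, $|\Lambda'(\zeta)|\le4/|\re\zeta|$ by \eqref{Koebe}. Integration from $-1$ to $-1+i\beta$, by way of the line $\re\zeta=-2-|\beta|$, gives $|\Lambda(-1+i\beta)|\le C\log(2+|\beta|)$. This proves part~(c).
\end{proof}

We measure the width of the channel by the $1$-Lipschitz functions
\[
\rho^\pm(t)=\dist(t,P^\pm\cup\{0\})\quad\text{and}\quad\rho(t)=\min\{\rho^+(t),\rho^-(t)\},\quad t>0.
\]
We also define, in $G$,
\[
A=L'=\frac{\psi''}{\psi'}\quad\text{and}\quad Q(\tau)=\int_1^\tau A(u)^2\,du.
\]

\begin{lemma}\label{width}
\begin{itemize}
\item[(a)] We have $\rho(t)\to\infty$ as $t\to\infty$, and $\sum_{n\ge1}\rho(n)^{-3}<\infty$.
\item[(b)] For $t>0$, the map $\psi$ is univalent in $D(t,\rho(t))$, and in each of the half-discs $\{\tau\in D(t,\rho^\pm(t)):\pm\im\tau\ge0\}$.
\item[(c)] For large $t$, we have $|L(t)|+|Q(t)|\le C\log\rho(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
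Part~(a) follows from Lemma~\ref{slit}(a), since $\rho$ is Lipschitz and
\[
\int_{-\infty}^\infty\frac{dt}{|t-p_k|^3}=\frac{2}{b_k^2},\quad\text{where}\quad\sum_k\frac1{b_k^2}<\infty.
\]

For part~(b), let $H\subset G$ be one of the three sets, and let $D$ be the corresponding full disc. Suppose that $\psi(\tau_1)=\psi(\tau_2)$, for distinct $\tau_1,\tau_2\in H$. Then $\psi([\tau_1,\tau_2])$ is a periodic geodesic. By Lemma~\ref{cyl}(b) it meets some $W_a$. By Lemma~\ref{cyl}(a) it lies in $W_a$, and $(\tau_2-\tau_1)/m_a$ is purely imaginary. So, for some $w\in\D\setminus\{0\}$,
\[
\psi(\tau)=\phi_a(we^{(\tau-\tau_1)/m_a}),\quad\text{for }\tau\in H\cap\Pi,
\]
where $\Pi$ is the open half-plane in which $|we^{(\tau-\tau_1)/m_a}|<1$. The segment $[\tau_1,\tau_2]$ lies in $\Pi$ and is parallel to $\partial\Pi$. Since $\phi_a$ is univalent, $|\tau_2-\tau_1|\ge2\pi|m_a|$.

The real diameter of $D$ is mapped into $Y$, so it does not meet $\Pi$. Hence the cap $D\cap\Pi$ lies in $H$ and does not contain the centre of $D$. Its chord $D\cap\partial\Pi$ therefore lies in $H$ and is longer than $|\tau_2-\tau_1|$. So $\psi$ is bounded near a closed segment of $\partial\Pi$ of length $2\pi|m_a|$. This makes $\phi_a$ bounded, which is a contradiction.

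For part~(c), put $\rho=\rho(t)$. By symmetry, we may assume that $\rho=\rho^+(t)$. Then either $\rho=t$, or $\rho=|t-p_j|$ for some $p_j\in P^+$. Put $q=1$ in the first case and $q=q_j$ in the second. In the second case $b_j\le\rho$ and
\[
\rho^2-|q_j-t|^2=b_j^2-(b_j-\delta/e)^2\ge(\delta/e)^2.
\]
So in both cases $\rho-|q-t|\ge1/(C\rho)$, and $|L(q)|\le C\log\rho$ by Lemma~\ref{slit}(c). By part~(b) and \eqref{Koebe},
\begin{equation}\label{Abound}
|A(\tau)|\le\frac4{\rho-|\tau-t|},\quad\text{for }\tau\in D(t,\rho).
\end{equation}
Integration along $[t,q]$ now gives $|L(t)|\le C\log\rho$.

To estimate $Q(t)$ we use a path that keeps away from the lower slits. It runs vertically from $1$ to the graph $\{u+\frac i2\rho^+(u)\}$, follows this graph for $1\le u\le t$, and then descends to $t$. The first piece contributes a constant, and the last contributes $O(1/\rho)$, by \eqref{Abound}. On the graph we have $|A|\le8/\rho^+(u)$, by part~(b) and \eqref{Koebe}. Hence
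\[
|Q(t)|\le C+C\int_1^t\frac{du}{\rho^+(u)^2}.
\]
For $u\ge1$ we have $\rho^+(u)\ge\max\{\delta,\rho-|t-u|\}$, so the range $u\ge t-\rho$ contributes at most $2/\delta$ to this integral. This completes the proof if $\rho=t$. Otherwise, for $u\le t-\rho$ we have $u\le t_j$, so a nearest point of $P^+\cup\{0\}$ to $u$ is among $0,p_1,\ldots,p_j$. The remaining range therefore contributes at most
\[
1+\sum_{k=1}^j\frac\pi{b_k}\le C+\log j.
\]
Since $j\le1+b_j/\pi\le1+\rho$, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{exist}: from the flow to the map}\label{map}
We first dispose of the classical cases. If $f(z)=\lambda z+c$, then we can take $y(z)=c/(1-\lambda)+e^{z\log\lambda}$ when $\lambda\ne1$, and $y(z)=cz+e^{2\pi iz}$ when $\lambda=1$. If $f$ is non-linear and has a weakly repelling fixed point, then the constructions recalled in the introduction apply. This covers all non-linear polynomials.

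So we may assume that $f$ is transcendental and that every fixed point has a multiplier $\lambda$ with $|\lambda|\le1$ and $\lambda\ne1$. Then $\re(1/(1-\lambda))\ge\frac12$, so
\[
E(z)=z-f(z)
\]
satisfies \eqref{hyp}. It also has finite lower order. We use the notation of Section~\ref{channel}, and note that
\[
f(\psi(\tau))=\psi(\tau)-\psi'(\tau).
\]

The next lemma gives a coordinate in which $f$ is a translation, up to a summable error. The formula for it is of the kind familiar from backward error analysis of Euler's method.

\begin{lemma}\label{coord}
Let
\[
\sigma(\tau)=\tau-\tfrac12L(\tau)-\tfrac1{12}\bigl(A(\tau)+Q(\tau)\bigr),\quad\tau\in G.
\]
Let $t$ be large, and put $\rho=\rho(t)$. There is an analytic function $F$ in $D(t,\rho/2)$ such that $|F(\tau)-\tau|<2$ and $f\circ\psi=\psi\circ F$. Moreover, uniformly in this disc,
\begin{equation}\label{sigma}
\sigma(\tau)=\tau+O(\log\rho),\quad\sigma'(\tau)=1+O(1/\rho)
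\end{equation}
and
\begin{equation}\label{Abel}
\sigma(F(\tau))=\sigma(\tau)-1+O(\rho^{-3}).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{Abound} and Cauchy's estimates, $A^{(j)}=O(\rho^{-j-1})$ in $D(t,3\rho/4)$, for $j=0,1,2$. Together with Lemma~\ref{width}(c), this gives \eqref{sigma}. It also shows that, for $\tau\in D(t,\rho/2)$ and $|x|\le2$,
\[
\frac{\psi(\tau+x)-\psi(\tau)}{\psi'(\tau)}=x+\tfrac12Ax^2+\tfrac16(A'+A^2)x^3+O(\rho^{-3}),
\]
where $A$ and $A'$ are evaluated at $\tau$. By Rouch\'e's theorem, the left-hand side equals $-1$ for exactly one $x$ with $|x|<2$, and we put $F(\tau)=\tau+x$. Solving for $x$, and then expanding $L$, $A$ and $Q$ about $\tau$, we obtain
\begin{align*}
F(\tau)-\tau&=-1-\tfrac12A-\tfrac13A^2+\tfrac16A'+O(\rho^{-3}),\\
L(F(\tau))-L(\tau)&=-A-\tfrac12A^2+\tfrac12A'+O(\rho^{-3}),\\
A(F(\tau))-A(\tau)&=-A'+O(\rho^{-3}),\\
Q(F(\tau))-Q(\tau)&=-A^2+O(\rho^{-3}).
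\end{align*}
Adding these with weights $1$, $-\frac12$, $-\frac1{12}$ and $-\frac1{12}$ gives \eqref{Abel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $n$ be a large integer, and write $\rho_n=\rho(n)$ and $\Delta_n=D(n,\rho_n/4)$. By \eqref{sigma}, the map $\sigma$ is univalent in $\Delta_n$, and has an inverse $\iota_n:D(n,\rho_n/8)\to\Delta_n$ with $\iota_n(w)=w+O(\log\rho_n)$. Define the univalent maps
\[
\Psi_n(z)=\psi(\iota_n(n-z)),\quad|z|<\rho_n/8.
\]
Let $|z|<\rho_n/16$. Since $|\rho_n-\rho_{n-1}|\le1$, the points $\iota_n(n-1-z)$ and $F(\iota_n(n-z))$ lie in $\Delta_{n-1}$. Hence
\begin{equation}\label{two}
\Psi_n(z+1)=\Psi_{n-1}(z)\quad\text{and}\quad f(\Psi_n(z))=\Psi_{n-1}(k_n(z)),
\end{equation}
where $k_n(z)=n-1-\sigma(F(\iota_n(n-z)))$. By \eqref{Abel} and Lemma~\ref{width}(a), the numbers
\[
\eps_n=\sup\{|k_n(z)-z|:|z|<\rho_n/16\}
\]
form a convergent series.

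We claim that the functions $y_n=f^n\circ\Psi_n$ converge locally uniformly in $\C$. Given $r\ge2$, choose $m$ so large that $\rho_n>16(r+2)$ for $n\ge m$, and $\sum_{n>m}\eps_n<1$. For $n>m$, the map
\[
K_n=k_{m+1}\circ\cdots\circ k_n
\]
is defined for $|z|\le r$, and satisfies $|K_n(z)-z|<1$ there. By \eqref{two}, we have $y_n=y_m\circ K_n$. By Cauchy's estimate, $|k_j'|\le1+\eps_j$ in $\overline{D(0,r+1)}$, for $j>m$. Therefore
\[
|K_{n+1}(z)-K_n(z)|\le\eps_{n+1}\prod_{j=m+1}^n(1+\eps_j)\le e\,\eps_{n+1},\quad\text{for }|z|\le r.
\]
So $K_n$ converges uniformly to a function $K$ with $|K(z)-z|\le1$. Since $r\ge2$, the function $K$ is not constant. Hence $y_n$ converges in $D(0,r)$ to the non-constant function $y_m\circ K$.

Thus $y=\lim y_n$ is a non-constant entire function. Finally, \eqref{two} gives
\[
y_n(z+1)=f^n(\Psi_{n-1}(z))=f(y_{n-1}(z)),
\]
so $y$ satisfies \eqref{eq}.
\end{proof}

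\section{Proof of Theorem~\ref{nonexist}}\label{generic}
We use Baire's theorem. The idea is that a solution which survives all small perturbations of $h$ has a backward orbit that moves analytically with $h$. Omitted values then give a Harnack-type inequality for this orbit, and the inequality is violated by a perturbation of high degree.

By \eqref{Phi}, the numbers $\alpha_j=\sup_{r\ge1}r^j/\Phi(r)$, $j\ge0$, are finite. Let $\mathcal H$ be the Banach space of functions $h(z)=\sum c_jz^j$ for which
\[
\|h\|=\sum_{j\ge0}\alpha_j|c_j|<\infty.
\]
The polynomials are dense in $\mathcal H$, and
\begin{equation}\label{norm}
M(r,h)\le\|h\|\Phi(r),\quad\text{for }r\ge1.
\end{equation}
We write $f_h(z)=z+e^{h(z)}$. These functions have no fixed points.

Let $y_*$ be any entire function with no critical points in $[-1,1]$, and put $w_0=y_*(0)$. Choose $\eta>0$ such that $y_*$ is univalent in $D(x,3\eta)$, for all $x\in[-1,1]$, and let
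\[
V=\{z:\dist(z,[-1,1])<3\eta\}\quad\text{and}\quad S=\bigcup_{j\ge0}(V-j).
\]
By Rouch\'e's theorem and compactness, there exists $\eps>0$ with the following property. If $y$ and $\tilde y$ are analytic in $V$ and differ from $y_*$ there by at most $\eps$, then, for $x\in[-1,1]$,
\begin{equation}\label{close}
\begin{gathered}
y\text{ is univalent in }D(x,2\eta),\\
\tilde y(D(x,\eta/2))\subset y(D(x,\eta))\quad\text{and}\quad w_0\in y(D(0,\eta/4)).
\end{gathered}
\end{equation}
For $h\in\mathcal H$, let $\mathcal Y(h)$ be the set of analytic functions $y$ in $S$ such that $|y-y_*|\le\eps$ in $V$ and $y(z+1)=f_h(y(z))$ whenever $z+1\in S$. Put
\[
Z=Z(y_*)=\{h\in\mathcal H:\mathcal Y(h)\ne\emptyset\}.
\]
We show in three steps that $Z$ is closed and has empty interior.

\begin{lemma}\label{compact}
If $h_k\to h$ in $\mathcal H$ and $y_k\in\mathcal Y(h_k)$, then a subsequence of $(y_k)$ converges locally uniformly to an element of $\mathcal Y(h)$. In particular, $Z$ is closed.
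\end{lemma}
\begin{proof}
It is enough to show that $(y_k)$ is locally bounded in $V-j$, for each $j\ge0$. This is clear for $j=0$. Suppose that it holds for $j$, and let $W$ be a domain that is relatively compact in $V-j-1$ and meets $V-j$. The functions $f_{h_k}(y_k(z))=y_k(z+1)$ are bounded in $W$, by $M$ say. Choose two points at which $|f_h|>M$. For large $k$, the function $y_k$ omits both of them in $W$. Since $(y_k)$ is bounded at a point of $W$, it is locally bounded in $W$, by Montel's theorem.
\end{proof}

\begin{lemma}\label{orbit}
Let $h\in Z$ and $y\in\mathcal Y(h)$, and let $t$ be the point of $D(0,\eta/4)$ at which $y(t)=w_0$. Put
\[
w_n(h)=y(t-n),\quad\text{for }n\ge0.
\]
\begin{itemize}
\item[(a)] The point $w_n(h)$ does not depend on $y$, and is continuous as a function of $h\in Z$.
\item[(b)] We have $f_h(w_n(h))=w_{n-1}(h)$ and $(f_h^n)'(w_n(h))\ne0$, for $n\ge1$.
\item[(c)] The sequence $(w_n(h))$ is unbounded.
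\end{itemize}
\end{lemma}
\begin{proof}
Let $\tilde y\in\mathcal Y(h)$, with corresponding point $\tilde t$. For $x\in[-1,1]$ and $z\in D(x,\eta/2)$, let $\theta(z)$ be the point of $D(x,\eta)$ at which $y(\theta(z))=\tilde y(z)$. By \eqref{close}, this defines an analytic function in the $\eta/2$-neighbourhood of $[-1,1]$, and $\theta(\tilde t)=t$. If $x\in[-1,0]$, then
\[
y(\theta(z)+1)=f_h(\tilde y(z))=\tilde y(z+1),
\]
so $\theta(z+1)=\theta(z)+1$. This relation extends $\theta$ to the $\eta/2$-neighbourhood of $(-\infty,1]$, with values in $S$. By the identity theorem, $y\circ\theta=\tilde y$ there. Hence $\tilde y(\tilde t-n)=y(t-n)$. Continuity now follows from Lemma~\ref{compact}, so part~(a) holds.

Part~(b) follows from the identity $f_h^n(y(z-n))=y(z)$, since $y'(t)\ne0$.

Part~(c) is clear if $h$ is constant, so we assume that $f=f_h$ is transcendental. By a theorem of Eremenko \cite{E}, some orbit of $f$ tends to $\infty$. So there is a point $a$ whose whole orbit avoids the bounded set $y(V)$. The functions $z\mapsto y(z-n)$ then omit $a$ and $f(a)$ in $V$.

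Suppose that $(w_n(h))$ is bounded. By Montel's theorem these functions are locally bounded in $V$, so $y$ is bounded in $\{z:\re z<1,\ |\im z|<\eta\}$. A subsequence of them therefore converges in the strip $\{|\im z|<\eta\}$ to a bounded solution $y_\infty$ of \eqref{eq}. This solution is not constant, because $f$ has no fixed points. Its image is thus a bounded domain that $f$ maps into itself, and so lies in an invariant Fatou component in which the iterates do not tend to $\infty$. By the classification of such components \cite[Theorem~6]{B93}, this is an attracting basin, a parabolic basin or a Siegel disc. In each case $f$ has a fixed point, which is a contradiction.
\end{proof}

In the last step we use Schottky's theorem in the form due to Ahlfors \cite[Chapter~1]{A}: if $g$ is analytic in $\D$ and omits $0$ and $1$, then
\begin{equation}\label{Schottky}
\log|g(\lambda)|\le\frac{1+|\lambda|}{1-|\lambda|}\bigl(7+\log^+|g(0)|\bigr),\quad\text{for }\lambda\in\D.
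\end{equation}

\begin{lemma}\label{empty}
The set $Z$ has empty interior.
\end{lemma}
\begin{proof}
Otherwise the interior of $Z$ contains a polynomial $h_0$, of degree $\nu\ge1$. Put $N=3\nu+1$. There exists $\lambda_0>0$ such that
\[
h_\lambda(z)=h_0(z)+\lambda z^N
\]
belongs to $Z$ for $|\lambda|<\lambda_0$. Write $f_\lambda=f_{h_\lambda}$ and $w_n(\lambda)=w_n(h_\lambda)$. Then $f_\lambda^n(w_n(\lambda))=w_0$. By Lemma~\ref{orbit} and the implicit function theorem, $w_n(\lambda)$ is analytic in $\lambda$.

By a theorem of Baker \cite{Ba}, the function $f_0$ has infinitely many repelling cycles. Choose one that does not contain $w_0$; its period is at least two. After reducing $\lambda_0$, we can assume that this cycle moves analytically for $|\lambda|<\lambda_0$ and never contains $w_0$. We can also assume that it has two points $a(\lambda)$ and $b(\lambda)$ such that $a$, $b$ and $1/(b-a)$ are bounded. The functions $(w_n-a)/(b-a)$ then omit $0$ and $1$.

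Put $\ell_n=\log^+|w_n(0)|$. We apply \eqref{Schottky} to these functions in $D(0,\lambda_0)$, both directly and after an automorphism that exchanges $0$ and $\lambda$. This gives
\begin{equation}\label{Harnack}
\tfrac13\ell_n-C\le\log^+|w_n(\lambda)|\le3\ell_n+C,\quad\text{for }|\lambda|\le\lambda_0/2,
\end{equation}
where $C$ is independent of $n$.

By Lemma~\ref{orbit}(c), there is a sequence of values of $n$ along which $\ell_n\ge\ell_{n-1}$ and $\ell_n\to\infty$. For these $n$, consider $H_n(\lambda)=h_\lambda(w_n(\lambda))$. Since $e^{H_n}=w_{n-1}-w_n$, it follows from \eqref{Harnack} that
\[
\re H_n(\lambda)\le3\ell_n+C,\quad\text{for }|\lambda|\le\lambda_0/2.
\]
Also $|H_n(0)|\le Ce^{\nu\ell_n}$. So, by the Borel--Carath\'eodory inequality,
\[
|H_n(\lambda_0/4)|\le Ce^{\nu\ell_n}.
\]
On the other hand, \eqref{Harnack} shows that $w_n(\lambda_0/4)\to\infty$ along the sequence, so eventually
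\[
|H_n(\lambda_0/4)|\ge\frac{\lambda_0}8|w_n(\lambda_0/4)|^N\ge\frac1Ce^{N\ell_n/3}.
\]
Since $N/3>\nu$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonexist}]
To each entire function $y_*$ without critical points in $[-1,1]$ we have associated a neighbourhood $\{y:\sup_V|y-y_*|<\eps\}$ in the space of entire functions. This space is separable and metrizable, so countably many of these neighbourhoods cover all such functions. Let $Z_1,Z_2,\ldots$ be the corresponding sets $Z(y_*)$.

Suppose that \eqref{eq}, with $f=f_h$, has a non-constant entire solution $y$. For a suitable $c$, the solution $y(z+c)$ has no critical points in $[-1,1]$, so $h$ belongs to some $Z_j$. By Lemmas~\ref{compact} and~\ref{empty}, the union of the $Z_j$ is meagre in $\mathcal H$. We can therefore choose $h$ outside it with $\|h\|<\frac12$.

Then \eqref{eq} has no non-constant entire solution for $f=f_h$. By \eqref{Phi} and \eqref{norm},
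\[
M(r,f)\le r+e^{\Phi(r)/2}\le e^{\Phi(r)},\quad\text{for large }r.
\]
Finally, $f$ is transcendental, by Theorem~\ref{exist}. So a meromorphic solution $y$ cannot have a pole, since $f\circ y$ would have an essential singularity there. This completes the proof.
\end{proof}

\end{document}
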